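\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Critical Itineraries]{Critical Itineraries of Maps with Constant Slope and Finitely Many Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the critical itineraries of expanding interval maps whose slope has constant absolute value, for any number of discontinuities and any orientation of the branches.
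This extends a theorem of Barnsley, Steiner and Vince on two branches of equal orientation.
For two branches, we show that growth rates have to be compared only at one explicit kind of renormalization, and that for negative slopes this comparison cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}

Interval maps whose slope has constant absolute value are the standard models of one-dimensional dynamics with positive entropy.
They include the tent maps, the $\beta$-transformations with positive or negative~$\beta$, and the linear mod one maps.
Every transitive piecewise monotone map with positive entropy is conjugate to such a map \cite{P,AM}.
The symbolic dynamics of a map with constant slope is governed by finitely many infinite words, and this paper determines which words occur.

Fix $d \ge 1$, the alphabet $A = \{0,1,\dots,d\}$, and signs $\eps_0, \dots, \eps_d \in \{1,-1\}$.
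A \textbf{map with constant slope} $\lambda > 1$ is a map $f:[0,1] \to [0,1]$, together with points $0 = p_0 < p_1 < \cdots < p_{d+1} = 1$, such that $f$ is affine with slope $\eps_i \lambda$ on
\[
I_i := (p_i, p_{i+1}) \qquad (i \in A).
\]
The map may be continuous at some of the~$p_i$, and its values there play no role.
A point is \textbf{regular} if its orbit avoids all~$p_i$; only countably many points are not regular.
The \textbf{itinerary} of a regular point $x$ is the word $\tau(x) = c_0 c_1 \cdots$ in $\Omega := A^\omega$ with $f^n(x) \in I_{c_n}$.
The \textbf{critical itineraries} of~$f$ are the limits through regular points
\[
\bl_i := \lim_{x \downarrow p_i} \tau(x), \qquad \br_i := \lim_{x \uparrow p_{i+1}} \tau(x) \qquad (i \in A).
\]

Barnsley, Steiner and Vince \cite[Theorem~1]{BSV} characterized the pair $(\br_0; \bl_1)$ when $d = 1$ and $\eps_0 = \eps_1$.
(They iterate the left- and right-continuous versions of~$f$ instead of taking limits.
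The two conventions differ only for negative slopes and periodic words of odd period; see \cite[Observation~1]{BSV}.)
Their third condition compares the growth rates of two subshifts.
They removed this comparison for positive slopes, and gave an example suggesting that it might be hard to avoid for negative slopes.

Our main result removes the restrictions on $d$ and on the signs: the critical itineraries are exactly the admissible families of Section~\ref{sec:adm}.
A corollary treats $\beta x + \alpha \bmod 1$ for all $|\beta| > 1$, without any growth rate when there are at least four branches.
We then return to one discontinuity and ask whether the comparison of growth rates is really needed.
We show that it is needed only for renormalizations that fix an orientation reversing letter, and that it cannot be dropped for those.
Earlier work, and the ideas that we borrow from it, are discussed in Section~\ref{sec:earlier}.

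\section{Admissible families of words} \label{sec:adm}

Let $A^*$ be the set of finite words.
For $\bw \in A^*$, let $|\bw|$ be its length, $|\bw|_i$ the number of occurrences of~$i$, $\eps(\bw)$ the product of the signs of its letters, and $\overline{\bw} := \bw\bw\cdots$.
We order $\Omega$ by
\[
\bw\, i \cdots < \bw\, j \cdots \quad \text{if} \quad \eps(\bw)\, (j-i) > 0.
\]
This is the lexicographic order if all signs are~$1$, and the alternating lexicographic order if all signs are~$-1$.
Intervals and convexity refer to this order.

Let $S$ be the shift on~$\Omega$; the words $S^n(\bc)$, $n \ge 0$, are the \textbf{tails} of~$\bc$.
A \textbf{subshift} is a closed set $Y \subseteq \Omega$ with $S(Y) \subseteq Y$.
If $L_n(Y)$ denotes the set of prefixes of length~$n$ of its words, then its \textbf{growth rate} is
\[
g(Y) := \lim_{n\to\infty} |L_n(Y)|^{1/n} = \inf_{n \ge 1} |L_n(Y)|^{1/n}.
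\]

Consider a family $K = (\bl_i, \br_i)_{i\in A}$ of words $\bl_i, \br_i \in i\,\Omega$, and set
\[
X := \big\{\bc \in \Omega:\, \bl_{c_n} \le S^n(\bc) \le \br_{c_n} \ \text{for all}\ n \ge 0\big\}.
\]
The \textbf{cylinders} of $X$ are the nonempty sets $[\bw] := X \cap \bw\,\Omega$, and interiors are always taken in~$X$.
Call $\bc$ a \textbf{lower tail} if $\bw\bc = \bl_i$ with $\eps(\bw) = 1$, or $\bw\bc = \br_i$ with $\eps(\bw) = -1$, for some $i \in A$ and $\bw \in A^*$.
\textbf{Upper tails} are defined by exchanging the two signs.

A \textbf{block} is a set of at least two consecutive letters.
A \textbf{renormalization} $\Gamma$ of~$K$ consists of a set $\mathcal{B}$ of blocks, any two of which share at most one letter, and, for each $B \in \mathcal{B}$ and $k \in B$, a word $\bu_{B,k} \in k\,A^*$ and a block $B \cdot k \in \mathcal{B}$, subject to the following requirement.
If $P_B$ denotes the set of concatenations
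\[
\bu_{B_0,k_0} \bu_{B_1,k_1} \cdots \quad \text{with} \quad B_0 = B,\ k_n \in B_n,\ B_{n+1} = B_n \cdot k_n,
\]
then $\br_k, \bl_{k+1} \in P_B$ whenever $k, k+1 \in B$.
The \textbf{holes} of $\Gamma$ are the open intervals $(\min P_B, \max P_B)$, and
\[
X_\Gamma := \{\bc \in X:\, \text{no tail of $\bc$ lies in a hole of $\Gamma$}\}.
\]
We call $\Gamma$ \textbf{proper} if $X_\Gamma \ne X$.

\begin{definition} \label{def:adm}
The family $K$ is \textbf{admissible} if
\begin{enumerate}
\itemsep1ex
\item \label{i:1}
$\bl_{c_0} \le \bc < \br_{c_0}$ for each lower tail~$\bc$, and $\bl_{c_0} < \bc \le \br_{c_0}$ for each upper tail~$\bc$,
\item \label{i:2}
$g(X) > 1$,
\item \label{i:3}
for each renormalization~$\Gamma$, we have $g(X_\Gamma) = g(X)$ if and only if $X_\Gamma$ has nonempty interior.
\end{enumerate}
\end{definition}

\begin{example}[Two maps side by side] \label{ex:side}
Let $K'$ and $K''$ be admissible families on the alphabets $\{0,1\}$ and $\{2,3\}$, with subshifts $X'$ and~$X''$.
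Their union satisfies (\ref{i:1}) and~(\ref{i:2}), but comes from a map with constant slope only if $g(X') = g(X'')$.
Thus growth rates have to be compared in general, even for positive slopes.
\end{example}

\section{Main results} \label{sec:main}

The following theorem and its corollary are proved in Section~\ref{sec:proof}.

\begin{theorem} \label{t:main}
Let $d \ge 1$ and the signs $\eps_0, \dots, \eps_d$ be arbitrary.
A family $K$ is the family of critical itineraries of a map with constant slope if and only if it is admissible.

In this case, the slope is $\lambda = g(X)$, and a subshift $Y \subseteq X$ satisfies $g(Y) = \lambda$ if and only if it has nonempty interior.
\end{theorem}

Suppose that all signs are equal to~$\eps$.
For $\bs \in 0\,\Omega$ and $\bt \in d\,\Omega$, define $K(\bs,\bt)$ by $\bl_0 = \bs$, $\br_d = \bt$ and, for $0 \le k < d$,
\[
(\br_k; \bl_{k+1}) = \begin{cases} (k\,\bt;\, (k{+}1)\,\bs) & \text{if}\ \eps = 1, \\ (k\,\bs;\, (k{+}1)\,\bt) & \text{if}\ \eps = -1. \end{cases}
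\]

\begin{corollary} \label{c:mod}
The words $\bs, \bt$ are the limit itineraries of $0$ and~$1$ under a map $\beta x + \alpha \bmod 1$ with $d+1$ branches and $\eps\beta > 1$ if and only if $K(\bs,\bt)$ is admissible.

For $d \ge 3$, this holds if and only if $K(\bs,\bt)$ satisfies~(\ref{i:1}) and has no proper renormalization all of whose blocks have two letters.
\end{corollary}

Let now $d = 1$, and write $\ba := \br_0$, $\bb := \bl_1$.
By a \textbf{substitution} we mean a morphism $\Psi = (\bu,\bv)$, $0 \mapsto \bu$, $1 \mapsto \bv$, with $\bu \in 0\,A^*$ and $\bv \in 1\,A^*$.
A renormalization with $\mathcal{B} \ne \emptyset$ is the same as a substitution $\Psi$ with $\ba, \bb \in \Psi(\Omega)$.
Assuming~(\ref{i:1}), it is proper if and only if $\ba$ or $\bb$ lies in its hole, and (\ref{i:3}) says that $g(X_\Psi) < g(X)$ for all proper~$\Psi$; see Lemma~\ref{l:final}.
This is the form that the third condition of~\cite{BSV} takes for limit itineraries.
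Call a proper renormalization $\Psi$ \textbf{final} if $\Psi\phi$ is not a proper renormalization for any substitution $\phi \ne \id$.

Consider a product $\Psi_k = \psi_1 \cdots \psi_k$ of substitutions, with $\Psi_0 = \id$.
At the step~$\psi_j$, the letter $i$ is given the sign $\eps(\Psi_{j-1}(i))$.
A step is \textbf{elementary} if it fixes exactly one letter, or if it is $(01,10)$ and both signs are~$1$.
It is \textbf{long} if it fixes a letter of sign~$-1$ and maps the other letter to a word of length at least~$3$.
The next two theorems are proved in Section~\ref{sec:one}.

\begin{theorem} \label{t:one}
For $d = 1$ and arbitrary signs, $K$ is admissible if and only if it satisfies (\ref{i:1}), (\ref{i:2}) and
\begin{enumerate}
\item[(3')]
some product $\Psi_k$ of $k \ge 0$ elementary steps is a final renormalization, and $g(X_{\Psi_j}) < g(X)$ for the last long step~$\psi_j$, if there is one.
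\end{enumerate}
\end{theorem}

Thus at most one comparison of growth rates is needed.
For positive slopes there are no long steps, in agreement with \cite[Theorem~2]{BSV}.

To see that the remaining comparison is necessary, let $\eps_0 = \eps_1 = -1$, $\bl_0 = \overline{01} = \min\Omega$ and $\br_1 = \overline{10} = \max\Omega$, so that $K$ is given by the pair $(\ba;\bb)$.
The pair $(0\overline{01}; 1\overline{10})$ belongs to the slope~$-2$.
For $\bw \in 00\,A^*$ of odd length, the substitution $\psi_\bw := (\bw,1)$ is increasing on~$\Omega$, and its hole is $(\overline{\bw1}, \overline{1\bw})$.
Call $\bw$ \textbf{tight} if $S^i(\bw\bc)$ is outside this hole for all $0 < i < |\bw|$ and $\bc \in \psi_\bw(\Omega)$.
Let $O_\bw$ be the set of words of $\Omega$ with no tail in the hole, and let $N_k$ be the number of their prefixes that end with~$0$ and contain exactly $k$ zeros.
Then $\theta(\bw) := \lim_{k\to\infty} N_k^{1/k}$ is the growth rate of $O_\bw$ per letter~$0$.
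Set $\sigma := \psi_{00100}$.

\begin{theorem} \label{t:neg}
Let $\bw$ be tight with $\theta(\bw) > 1$, and set $\kappa := |\bw|_0 \log\theta(\bw)/\log 4$.
There is a constant $C$ such that, for all $n, j \ge 0$, the pair
\[
\big(\sigma^n \psi_\bw \sigma^j(0\overline{01});\ \sigma^n \psi_\bw \sigma^j(1\overline{10})\big)
\]
satisfies (\ref{i:1}) and~(\ref{i:2}), is admissible if $n \ge \kappa\, 4^j + C$, and is not admissible if $n \le \kappa\, 4^j - C$.
\end{theorem}

So every such step $\psi_\bw$ occurs both in admissible and in inadmissible pairs, and the growth rate $\theta(\bw)$ can be read off from any criterion for admissibility.
Moreover, no finite automaton reading the steps can decide admissibility, even if only $\sigma$ and $\psi_\bw$ are used.
Indeed, such an automaton would allow only finitely many different sets of admissible $n$ as $j$ varies.

\begin{example}[The golden ratio] \label{ex:golden}
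Let $\bw = 0010000$.
In the alternating order,
\[
01\cdots < 000\cdots < 001\cdots < 11\cdots < 1001\cdots < 1000\cdots.
\]
Each word $S^i(\bw\bc)$ in the definition of tightness starts with $01$, $000$ or $1000$, or is $001\bc'$ with $\bc' \in \psi_\bw(\Omega)$ and hence below $\overline{\bw1} = 001000\cdots$.
Thus $\bw$ is tight.
The words of $O_\bw$ avoid~$11$.
If $001\bc \in O_\bw$, then $\overline{00001001} \le \bc \le \overline{00100001}$, so $\bc$ starts with $001$ or $00001$.
Conversely, all concatenations of these two words obey these inequalities and lie in~$O_\bw$.
Hence $\theta(\bw)^{-2} + \theta(\bw)^{-4} = 1$, and
\[
\kappa = 3 \log\tfrac{1+\sqrt{5}}{2} \big/ \log 4 \approx 1.04.
\]
The substitution behind \cite[Example~3]{BSV} is $(0,110)\, \psi_\bw$.
\end{example}

\section{Admissible family $=$ critical itineraries} \label{sec:proof}

\subsection{Address space}
The first two lemmas are standard; cf.\ \cite{H} and \cite[Theorem~2.5]{FP}.

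\begin{lemma} \label{l:cyl}
Assume~(\ref{i:1}).
Each cylinder $[\bw]$ is mapped by $S^{|\bw|}$ monotonically onto a set $X \cap [\bs,\bt]$, where $\bs$ is a lower tail, $\bt$ is an upper tail, and $\bs < \bt$.
In particular, $X$ has no isolated points, and its nonempty open subsets are uncountable.
\end{lemma}

\begin{proof}
By~(\ref{i:1}), all lower and upper tails are in~$X$.
For the empty word, take $\bs = \bl_0$ and $\bt = \br_d$.
If the claim holds for $\bw$ and $[\bw j] \ne \emptyset$, then $S^{|\bw|}[\bw j]$ is the set of words of $X$ between $\max(\bs,\bl_j)$ and $\min(\bt,\br_j)$.
These two words are distinct because $\bs \ne \br_j$ and $\bt \ne \bl_j$.
By the definition of~$X$, the shift maps this set onto the set of words of $X$ between the shifts of its endpoints.
This proves the claim for~$\bw j$.
\end{proof}

For a map $f$ with constant slope and $\bw = w_0 \cdots w_{n-1}$, let $I_\bw$ be the set of points $x$ with $f^i(x) \in I_{w_i}$ for all $i < n$.
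This is an open interval of length at most~$\lambda^{-n}$, possibly empty.

\begin{lemma} \label{l:add}
The critical itineraries of $f$ satisfy~(\ref{i:1}), and $I_\bw \ne \emptyset$ if and only if $[\bw] \ne \emptyset$.
\end{lemma}

\begin{proof}
As $f$ is expanding, $\tau$ is strictly increasing on the regular points, and its values lie in~$X$.
A lower tail is a limit of $\tau$ from the right.
Hence it is the limit of a strictly decreasing sequence in~$X$, and it cannot be the largest element $\br_j$ of the open set~$[j]$.
Upper tails are symmetric, so (\ref{i:1}) holds.

Clearly $I_\bw \ne \emptyset$ implies $[\bw] \ne \emptyset$.
Conversely, let $\bc \in [i\bw]$, and assume inductively that $I_\bw \ne \emptyset$.
If $I_{i\bw}$ were empty, then $f(I_i)$ would lie on one side of~$I_\bw$.
Then $S(\bl_i)$ and $S(\br_i)$ would lie on the same side of~$\bw\,\Omega$, although $S(\bc) \in \bw\,\Omega$ lies between them.
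\end{proof}

\subsection{Subshifts of full growth rate}

\begin{lemma} \label{l:full}
Let $K$ be the family of critical itineraries of a map with constant slope~$\lambda$.
Then $g(X) = \lambda$, and a subshift $Y \subseteq X$ has $g(Y) = \lambda$ if and only if it has nonempty interior.
\end{lemma}

\begin{proof}
Set $m_n := \sum_{\bw \in L_n(Y)} |I_\bw|$ and $y_n := \lambda^{-n} |L_n(Y)|$.
Then $m_n$ decreases to a limit~$m$, and $m \le y_n$.
Fix $k$ with $\lambda^k > 2$, and let $\delta$ be the least length of the intervals $I_\bv$, $\bv \in L_k(X)$.
For $|\bw| = n$, the interval $f^n(I_\bw)$ meets at most $2 + \lambda^n |I_\bw|/\delta$ of them.
Therefore
\[
y_{n+k} \le 2\lambda^{-k}\, y_n + \lambda^{-k}\, m_n/\delta.
\]
Hence $y_n \le C$ for some constant~$C$, and $y_n \to 0$ if $m = 0$.
As $|L_n(Y)| \ge g(Y)^n$, we obtain that $g(Y) \le \lambda$, with equality if and only if $m > 0$.
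If $Y$ contains a cylinder~$[\bw]$, then $m \ge |I_\bw| > 0$ by Lemma~\ref{l:add}.
This applies in particular to $Y = X$.

Suppose that $Y$ has empty interior and $m > 0$, and set $\eta := m/(2C)$.
Every cylinder contains a cylinder disjoint from~$Y$.
So there is $N$ such that every subinterval of $[0,1]$ of length $\eta$ contains some $I_\bv$ with $\bv \in L_N(X) \setminus L_N(Y)$.
Let $\delta'$ be the least length of these~$I_\bv$.
The words $\bw \in L_n(Y)$ with $|f^n(I_\bw)| < \eta$ contribute at most $C\eta = m/2$ to~$m_n$.
For every other~$\bw \in L_n(Y)$, there is $\bv$ with $\bw\bv \notin L_{n+N}(Y)$ and $|I_{\bw\bv}| \ge \delta' \lambda^{-n} \ge \delta' |I_\bw|$.
Thus $m_{n+N} \le m_n - \delta' m/2$ for all~$n$, which is impossible.
\end{proof}

\subsection{Gaps}
From now on, $K$ is any family satisfying~(\ref{i:1}).
If $Y, Y'$ are subshifts and all but countably many words of $Y$ have a tail in~$Y'$, then
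\begin{equation} \label{e:count}
g(Y) \le \max\big(1, g(Y')\big).
\end{equation}
Indeed, by the variational principle \cite[Chapter~8]{W}, $\log g(Y)$ is the supremum of the entropies of the ergodic measures on~$Y$.
Such a measure with positive entropy has no atoms, so it is carried by $\bigcup_n S^{-n}(Y')$ and hence by~$Y'$.

\begin{lemma} \label{l:hull}
For each block $B$ of a renormalization, $X \cap [\min P_B, \max P_B] \subseteq P_B$.
\end{lemma}

\begin{proof}
Let $\bc$ belong to the left hand side; its first letter $k$ is in~$B$.
Then $\bc$ lies between two words of $P_B \cap k\,\Omega$.
As the lower one we take $\min P_B$ if $k = \min B$ and $\bl_k$ otherwise, and the upper one is chosen symmetrically.
Hence $\bc = \bu_{B,k}\, \bc'$, where $\bc' \in X$ lies between two words of~$P_{B\cdot k}$.
Now iterate.
\end{proof}

Let $X^\circ$ be the set of words of $X$ that have no common tail with any $\bl_i$ or~$\br_i$.
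Its complement in $X$ is countable, so $X^\circ$ is dense.
For $\bc \in X$, we have $\bc \in X^\circ$ if and only if $S(\bc) \in X^\circ$.
In this case, by Lemma~\ref{l:cyl}, $S$ maps a neighborhood of $\bc$ in $X$ homeomorphically onto a neighborhood of~$S(\bc)$.

Call $Y \subseteq X$ \textbf{saturated} if it is the closure of $Y \cap X^\circ$ and if, for $\bc \in X^\circ$, we have $\bc \in Y$ if and only if $S(\bc) \in Y$.
A saturated set is a subshift.
By the local property of $S$ just mentioned, the closure of $X \setminus Y$ is saturated as well.

\begin{lemma} \label{l:gap}
For each nonempty saturated set~$Y$, there is a renormalization $\Gamma$ such that $Y \subseteq X_\Gamma$ and $X_\Gamma \setminus Y$ is countable.
\end{lemma}

\begin{proof}
A \emph{gap} is a maximal nonempty convex subset of $X^\circ$ that is disjoint from~$Y$.
Gaps are open in~$X^\circ$.
If $G$ is a gap and $G \cap [k] \ne \emptyset$, then $G \cap [k]$ is infinite.
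Its shift is convex in $X^\circ$ and disjoint from~$Y$, so it lies in a single gap.
Call $G$ \emph{critical} if its words have at least two different first letters.
These letters form a block~$B$, and $\br_k, \bl_{k+1}$ are in the closure of~$G$ whenever $k, k+1 \in B$.
The blocks of distinct critical gaps share at most one letter.
Since distinct words eventually have different letters, every gap is mapped into a critical gap by some power of~$S$.

For a critical gap $G$ with block~$B$ and $k \in B$, let $n \ge 1$ be minimal such that $S^n(G \cap [k])$ lies in a critical gap~$G'$.
The words of $G \cap [k]$ have a common prefix $\bu_{B,k}$ of length~$n$.
Let $B \cdot k$ be the block of~$G'$.
Then $G \subseteq P_B$, and $P_B$ is closed, so we have defined a renormalization~$\Gamma$.
Every word of $X^\circ \setminus Y$ has a tail in some~$P_B$.
If the word is in~$X_\Gamma$, this tail is $\min P_B$ or $\max P_B$.
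Hence $X_\Gamma \setminus Y$ is countable.

Let now $\bc \in Y \cap X^\circ \cap P_B$.
Then $\bc$ lies below or above all of~$G$, say below.
So $\bc = \bu_{B,k}\, \bc'$ with $k = \min B$ and $\bc' \in Y \cap X^\circ \cap P_{B\cdot k}$.
The word $\bc'$ lies below $G'$ if $\eps(\bu_{B,k}) = 1$, and above $G'$ otherwise.
This is the recursion that determines the words $\min P_B$ and $\max P_B$, thus $\bc = \min P_B$.
By Lemma~\ref{l:hull}, it follows that $Y \cap X^\circ$ avoids all holes.
Hence $Y \subseteq X_\Gamma$.
\end{proof}

\subsection{Conformal measures}
For $\lambda > 1$, a Borel probability measure $\mu$ on $X$ is \textbf{$\lambda$-conformal} if $\mu(S(E)) = \lambda\, \mu(E)$ for all Borel sets $E \subseteq [i]$, $i \in A$.
It suffices to check this on cylinders.
Such a measure satisfies $\mu([\bw]) \le \lambda^{-|\bw|}$.
Hence it has no atoms, and its support $Z$ is saturated and satisfies $g(Z) \ge \lambda$.
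The next proof adapts the counting construction of~\cite{MT}.

\begin{lemma} \label{l:conf}
Each saturated set $Y$ with $g(Y) > 1$ carries a $g(Y)$-conformal measure.
\end{lemma}

\begin{proof}
Let $\lambda := g(Y)$.
For each prefix $\bw$ of a word of~$Y$, choose $\bc_\bw \in Y \cap X^\circ \cap [\bw]$.
For $0 < z < 1/\lambda$, set
\[
M(z) := \sum_{n=0}^\infty |L_n(Y)|\, z^n, \qquad \mu_z := \frac{1}{M(z)} \sum_{n=0}^\infty z^n \sum_{\bw \in L_n(Y)} \delta_{\bc_\bw}.
\]
As $|L_n(Y)| \ge \lambda^n$, we have $M(z) \to \infty$ as $z \uparrow 1/\lambda$.
Let $\mu$ be a weak limit point of $\mu_z$ as $z \uparrow 1/\lambda$; it is carried by~$Y$.

Let $E$ be convex in~$X$.
The number of $\bw \in L_n(Y)$ with $\bc_\bw \in E$ differs by at most~$2$ from the number of prefixes of length $n$ of $Y \cap X^\circ \cap E$.
If $E \subseteq [i]$, then $S$ maps $Y \cap X^\circ \cap E$ onto $Y \cap X^\circ \cap S(E)$.
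Therefore
\[
\mu_z(E) = z\, \mu_z(S(E)) + O\big(1/M(z)\big).
\]
Iterating this, we get $\mu([\bw]) \le \lambda^{-|\bw|}$, so $\mu$ has no atoms.
Convex sets have at most two boundary points, so we may pass to the limit and obtain $\mu(S(E)) = \lambda\, \mu(E)$.
\end{proof}

\begin{lemma} \label{l:real}
If there is a $\lambda$-conformal measure $\mu$ with support~$X$, then $K$ is the family of critical itineraries of a map with constant slope~$\lambda$.
\end{lemma}

\begin{proof}
The function $\pi(\bc) := \mu(\{\bc' \in X: \bc' \le \bc\})$ is continuous and nondecreasing.
Set $p_i := \pi(\bl_i)$ and $p_{d+1} := 1$; then $\pi(\br_i) = p_{i+1} > p_i$.
By conformality,
\[
\pi(S(\bc)) = \pi(S(\bl_i)) + \eps_i \lambda\, (\pi(\bc) - p_i) \qquad (\bc \in [i]).
\]
So $f(x) := \pi(S(\bl_i)) + \eps_i \lambda\, (x - p_i)$ maps $I_i$ into $[0,1]$.
If $\bc \in X^\circ \cap [i]$, then $X \cap [\bl_i,\bc)$ and $X \cap (\bc,\br_i]$ are nonempty open sets, hence $\pi(\bc) \in I_i$.
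Thus $\pi(\bc)$ is regular with itinerary~$\bc$, for all $\bc \in X^\circ$.
Letting $\bc$ tend to $\bl_i$ and to $\br_i$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Critical itineraries are admissible by Lemmas~\ref{l:add} and~\ref{l:full}, and Lemma~\ref{l:full} also gives the last assertion.

Conversely, let $K$ be admissible and $\lambda := g(X)$.
In Lemma~\ref{l:gap}, the sets $Y$ and $X_\Gamma$ have the same growth rate by~\eqref{e:count}, and the same interior by Lemma~\ref{l:cyl}.
So (\ref{i:3}) shows that a nonempty saturated set has growth rate $\lambda$ if and only if it has nonempty interior.

By Lemma~\ref{l:conf}, there is a $\lambda$-conformal measure.
As there are countably many cylinders, a countable convex combination gives one whose support $Z$ contains the supports of all others.
Suppose that $Z \ne X$.
The closure $Y$ of $X \setminus Z$ is saturated and has nonempty interior, so $g(Y) = \lambda$.
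By Lemma~\ref{l:conf}, $Y$ carries a $\lambda$-conformal measure.
Its support is saturated and has growth rate~$\lambda$.
But this support is contained in $Y \cap Z$, the boundary of~$Z$, which has empty interior.
This contradiction shows that $Z = X$, and Lemma~\ref{l:real} applies. \qed

\subsection{Proof of Corollary~\ref{c:mod}}
A map $\beta x + \alpha \bmod 1$ has critical itineraries of the form $K(\bs,\bt)$.
Conversely, let $f$ have the critical itineraries $K(\bs,\bt)$.
Since $\tau$ is strictly increasing, the one-sided limits of $f$ at $p_1, \dots, p_d$ are $0$ and~$1$, and all jumps equal~$-\eps$.
So $f$ is a linear mod one map, and the first assertion follows from Theorem~\ref{t:main}.

Let $d \ge 3$.
If $K(\bs,\bt)$ is admissible, then $\lambda > d-1 \ge 2$, as the inner branches have length~$1/\lambda$.
If all blocks of $\Gamma$ have two letters, then each $P_B$ has at most $2^n$ prefixes of length~$n$, whereas a cylinder $[\bw]$ has at least $|I_\bw|\, \lambda^n$.
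By Lemma~\ref{l:hull}, $\Gamma$ is not proper.

Conversely, assume (\ref{i:1}) and that no such $\Gamma$ is proper.
Since $\{1,2\}^\omega \subseteq X$, Lemma~\ref{l:conf} gives a conformal measure, with support~$Z$.
If $Z \ne X$, then Lemma~\ref{l:gap} gives a proper $\Gamma$ with $Z \subseteq X_\Gamma$.
One of its blocks contains three letters $k-1, k, k+1$, so $[k]$ lies in a hole and is disjoint from~$Z$.
This is impossible because $S[k] = X$ and $Z$ is saturated.
Thus $Z = X$, and Lemma~\ref{l:real} applies. \qed

\section{One discontinuity} \label{sec:one}

Throughout this section, $d = 1$.

\subsection{Final renormalizations}

\begin{lemma} \label{l:final}
Assume (\ref{i:1}) and~(\ref{i:2}), and let $\Psi$ be a proper renormalization.
Then $X_\Psi$ has empty interior.
If $\Psi$ is final, then $K$ is admissible if and only if $g(X_\Psi) < g(X)$.
\end{lemma}

\begin{proof}
Every cylinder contains two distinct words.
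If $\bw$ is their longest common prefix, then it also contains $\bw\ba$ and $\bw\bb$, by Lemma~\ref{l:cyl}.
One of $\ba, \bb$ lies in the hole, so $X_\Psi$ has empty interior.
In particular, admissibility implies $g(X_\Psi) < g(X)$.

Let $\Psi$ be final and $g(X_\Psi) < g(X)$.
Let $Z$ be the support of a $g(X)$-conformal measure.
By Lemma~\ref{l:real} and Theorem~\ref{t:main}, it suffices to show that $Z = X$.
Otherwise, $Z$ has a unique critical gap~$G$, in the terminology of the proof of Lemma~\ref{l:gap}.
The set $H := X^\circ \cap \Psi(\Omega)$ is infinite, and convex in $X^\circ$ by Lemma~\ref{l:hull}.
Define $R: H \to H$ by $R(\Psi(\bc)) := \Psi(S(\bc))$.
As $H$ is infinite and invariant under~$R$, it meets both $[0]$ and~$[1]$.
Hence both sets $G \cap H \cap [i]$ are infinite.

The images of $G \cap H \cap [i]$ under $R, R^2, \dots$ are convex and disjoint from~$Z$ up to the first one that meets~$G$, which is therefore contained in $G \cap H$.
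Such an image exists because an image meeting both $[0]$ and $[1]$ lies in~$G$.
The first letters along the way define a substitution $\phi$ with $G \cap H \subseteq \Psi\phi(\Omega)$.
Thus $\Psi\phi$ is a proper renormalization, and $\phi = \id$.
This means that $R(G \cap H) \subseteq G \cap H$.

A word of $Z \cap H$ lies below or above $G \cap H$.
The side determines its first letter, and also the side of its image under~$R$.
Hence $Z \cap H$ has at most two elements, and $Z \setminus X_\Psi$ is countable.
By~\eqref{e:count}, we get $g(Z) < g(X)$, a contradiction.
\end{proof}

\subsection{Elementary steps}
For a step~$\psi$, order $\Omega$ according to the signs at this step.
Let $O_\psi$ be the set of words with no tail in the hole $(\min\psi(\Omega), \max\psi(\Omega))$.

\begin{lemma} \label{l:thin}
If $\Psi\psi$ is a renormalization, then each word of $X_{\Psi\psi} \setminus X_\Psi$ has a tail in $\Psi(O_\psi)$.
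If $\psi$ is elementary and not long, then $O_\psi$ is countable.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:hull}, such a word has a tail $\Psi(\bc)$.
Since $\Psi$ is increasing from the order of the step to the original order, we have $\bc \in O_\psi$.

For $\psi = (01,10)$, the words of $O_\psi$ avoid $011$ and $100$.
By symmetry, it remains to consider $\psi = (\bw,1)$.
If $1$ has sign~$1$, then the hole contains $1\,\Omega \setminus \{\overline{1}\}$.
Otherwise, the hole contains $11\,\Omega$, and $\bw \in \{00,01\}$.
For $\bw = 00$, it also contains $001\,\Omega$.
For $\bw = 01$, it also contains $010\,\Omega$ if $0$ has sign~$1$, and $0\,\Omega \setminus \{\overline{01}\}$ if $0$ has sign~$-1$.
In each case, only countably many words remain.
\end{proof}

Renormalization produces maps with two different slopes.
So we consider
\[
F(t) := \begin{cases} \eps_0\, t/x + a & \text{if}\ t < 0, \\ \eps_1\, t/y + b & \text{if}\ t > 0, \end{cases} \qquad 0 < x, y < 1,\quad a, b \in \mathbb{R},
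\]
with itineraries taken with respect to~$0$.
A substitution $(\bu,\bv)$ \textbf{returns} on a bounded interval $J = (c,e)$, $c < 0 < e$, if the points of $J_0 := (c,0)$ follow the word $\bu$ and $F^{|\bu|}(J_0) \subseteq J$, and likewise for $J_1 := (0,e)$ and~$\bv$.

\begin{lemma} \label{l:elem}
If a substitution $(\bu,\bv) \ne \id$ returns on some interval, then there is an elementary step $\psi$ such that the itineraries of all regular points near~$0$ lie in~$\psi(\Omega)$.
\end{lemma}

\begin{proof}
Call such a step \emph{good}, and suppose that there is none.
We use the symmetry $t \mapsto -t$, which exchanges the letters.
Define the weight of a word $\bw$ as $x^{|\bw|_0} y^{|\bw|_1}$, and let $U, V$ be the weights of $\bu, \bv$.
Since $|J_0| \le U |J|$ and $|J_1| \le V |J|$, we have
\begin{equation} \label{e:UV}
U + V \ge 1.
\end{equation}
We contradict this inequality in each case.

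If $\bv$ is a power of~$1$, then $(\bu,1)$ or $(0,\bv)$ is good.
So, by symmetry, each of $\bu, \bv$ contains both letters.
Call the open intervals $F^i(J_0)$, $0 \le i \le |\bu|$, and $F^i(J_1)$, $0 \le i \le |\bv|$, \emph{levels}.
A level that is not contained in $J$ is not the last one of its sequence.
No level contains a regular point that is eventually fixed, since both letters recur in the itinerary of each regular point of a level.

\smallskip
\emph{Case 1: $\eps_0 = \eps_1 = 1$.}
As $\bu, \bv$ contain both letters, we have $b < 0 < a$.
If $F(a) \le 0$, then $(-\infty,a)$ is invariant and $(0,10)$ is good.
So $F(a) > 0$, and symmetrically $F(b) < 0$.
Then $F$ has an orbit $q_- < 0 < q_+$ of period two, and
\[
F^2\big((q_-,0)\big) = (q_-,F(a)), \qquad F^2\big((0,q_+)\big) = (F(b),q_+).
\]
If $q_- \in J_0$, then $\bu$ is a prefix of $\overline{01}$ and of $011\cdots$, so $\bu = 01$; but then $F^2(J_0) \not\subseteq J$.
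Symmetrically, $q_+ \notin J_1$, so no level contains $q_-$ or~$q_+$.
As $(01,10)$ is not good, we may assume that $F(a) > q_+$.
Then $F^2(J_0)$ lies to the right of~$q_+$, at some distance $\delta \ge 0$.

Let $\rho := c - q_- \ge 0$.
Follow $F^2(J_0)$ as long as the levels lie alternately in $(q_+,\infty)$ and in $(q_-,0) \setminus J$.
This ends with a level that lies in $J$ or in $(0,\infty)$, and whose distance from $q_-$ is therefore at least~$\rho$.
On the way, the distance from the periodic orbit has been multiplied by at most $xy/U$.
Hence $\delta \ge \rho\, U/(xy)$, and
\[
\frac{\rho}{xy} = (q_+ - q_-) + \delta > \rho + \frac{\rho\, U}{xy}.
\]
Thus $U + xy < 1$, which contradicts \eqref{e:UV} because $V \le xy$.

\smallskip
In the remaining cases, we may assume that $\eps_1 = -1$.
Then $b > 0$, as otherwise $(0,10)$ is good.
So $F$ has a fixed point $q \ge e$, and $F^2((0,q)) = (F(b),q)$ with $F(b) = q - q/y^2 < 0$.
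In particular, $\bv$ starts with~$110$.

\smallskip
\emph{Case 2: $\eps_0 = \eps_1 = -1$.}
Symmetrically, there is a fixed point $q_0 \le c$, we have $F(a) = q_0 + |q_0|/x^2$, and $\bu$ starts with~$001$.
If $F(a) > q$ and $F(b) < q_0$, then $x^2 + y^2 < 1$, contradicting~\eqref{e:UV}.
So we may assume that $F(b) \ge q_0$.
Then $F^2(J_1) \subseteq (q_0,0)$, and $F^3(J_1)$ lies to the left of~$q_0$, so $\bv$ starts with~$1100$.
The point $q' := y\,(b - q_0)$ satisfies $F(q') = q_0$ and $q' \ge b$.
If $F(a) \le q'$, then $(00,1)$ returns on $(q_0,q')$.
Hence $F(a) > q' > y\,|q_0|$, which gives $x^2 + x^2 y < 1$.
But $U \le x^2 y$ and $V \le x^2 y^2$.

\smallskip
\emph{Case 3: $\eps_0 = 1$, $\eps_1 = -1$.}
If $a \le q$, then $(0,11)$ is good.
So $a > q$, the word $\bu$ starts with~$01$, and there is $q' < 0$ with $F(q') = q$.
No level contains $q$ or~$q'$; in particular, $q' \le c$.

Suppose first that $F(b) < q'$, so that $F^2(J_1)$ lies to the left of~$q'$.
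Let $\rho := q - e$.
If the part of $\bu$ or $\bv$ that a level has still to follow has weight~$W$, then the distance of this level from $q$ is at least $W\rho$.
This is clear for last levels and for levels in $(-\infty,0)$, and follows for the others by backward induction.
Applying this to $F(J_0)$ and $F^3(J_1)$, we get $c - q' \ge U\rho$ and $\operatorname{dist}(F^2(J_1),q') \ge V\rho/y^2$.
Therefore
\[
\rho/y^2 = \operatorname{dist}(F^2(J_1),q) > \rho + U\rho + V\rho/y^2,
\]
and $y^2 + y^2 U + V < 1$.
With \eqref{e:UV} and $U \le y$, this gives $y^2 < (1-y^2)\, y$, that is, $y + y^2 < 1$.
But $U \le y$ and $V \le y^2$.

So $F(b) \ge q'$.
Then $F^2(J_1) \subseteq (q',0)$, the word $\bv$ starts with $1101$, and $V \le xy^3$.
If $F(a) \ge q'$, then $(01,11)$ returns on $(q',q)$, and $(01,1)$ is good.
Hence $F(a) < q'$.
Thus $F^2(J_0)$ lies to the left of~$q'$, the word $\bu$ starts with~$010$, and $U \le x^2 y$.
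Let $z$ be the fixed point of $F^2$ in $(q',0)$; we have $z \le c$.
Set $z' := F(z) = q\,(1+y) + y\,|z|$ and $h := F^2(a) < q$.
As $F^3$ maps $(z,0)$ affinely onto $(h,z')$, we have $|z| = x^2 y\, (z'-h)$, that is,
\begin{equation} \label{e:z}
(1 - x^2 y^2)\, |z| = x^2 y\, \big(q\,(1+y) - h\big).
\end{equation}

Suppose that $F(b) \ge z$.
Then $h < z$, as otherwise $(010,1)$ returns on $(z,z')$.
So \eqref{e:z} gives $x^2 y + x^2 y^2 < 1$.
Moreover, $F^4(J_1)$ lies to the left of~$z$, so $\bv$ starts with $11010$ and $V \le x^2 y^3$.
This contradicts~\eqref{e:UV}.

Hence $F(b) < z$, that is, $|z| < q\,(1/y^2 - 1)$, and \eqref{e:z} gives
\begin{equation} \label{e:z2}
(1-y^2)\,(1 - x^2 y^2)\, q > x^2 y^3\, \big(q\,(1+y) - h\big).
\end{equation}
If $h \le 0$, then \eqref{e:z2} implies $y + x^2 y^2 < 1$.
This contradicts~\eqref{e:UV} because
\[
(y + x^2 y^2) - (x^2 y + x y^3) = y\, \big((1-x) + x\,(1-y)(1+y-x)\big) > 0.
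\]
If $0 < h < q$, then \eqref{e:z2} implies $y^2 + x^2 y^2 < 1$, and $F^3(J_0) \subseteq (0,q)$.
If $\bu = 010$, then $F^3(J_0) \subseteq J_1$, and we may replace $\bu$ by~$\bu\bv$.
In either case, $\bu$ now starts with $01011$, so $U + V \le x^2 y^3 + x y^3 < 1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:one}}
Assume (\ref{i:1}), (\ref{i:2}) and~(3').
The set $X_\id$ has at most two elements.
By Lemma~\ref{l:thin} and~\eqref{e:count}, the steps that are not long preserve the inequality $g(X_{\Psi_i}) < g(X)$.
Hence $g(X_{\Psi_k}) < g(X)$, and $K$ is admissible by Lemma~\ref{l:final}.

Conversely, let $K$ be admissible, let $f$ be a map with these critical itineraries, and let $\Psi$ be a proper renormalization.
By Lemma~\ref{l:hull}, the regular points with itinerary in $\Psi(\Omega)$ span a nondegenerate interval; let $J_\Psi$ be its interior.
For $i \in \{0,1\}$, the map $f^{|\Psi(i)|}$ sends $J_\Psi \cap I_i$ affinely into~$J_\Psi$.
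As $f$ is expanding, this forces $p_1 \in J_\Psi$ and
\begin{equation} \label{e:len}
\lambda^{-|\Psi(0)|} + \lambda^{-|\Psi(1)|} \ge 1.
\end{equation}
Moving $p_1$ to~$0$ and extending these two branches, we obtain a map $F$ as in Lemma~\ref{l:elem}, with signs $\eps(\Psi(0))$ and $\eps(\Psi(1))$.

If $\Psi$ is not final, then $\Psi\phi$ is a proper renormalization for some $\phi \ne \id$, and $\phi$ returns on $J_{\Psi\phi}$ under~$F$.
By Lemma~\ref{l:elem}, there is an elementary step $\psi$ such that $\tau(t) \in \Psi\psi(\Omega)$ for all regular points $t$ near~$p_1$.
So $\Psi\psi$ is a proper renormalization.
We repeat this, starting from the proper renormalization $\Psi_0 = \id$.
Each step increases $|\Psi(0)| + |\Psi(1)|$, which is bounded by~\eqref{e:len}, so we reach a final renormalization.
The inequality in (3') holds by Lemma~\ref{l:final} and~(\ref{i:3}). \qed

\subsection{Proof of Theorem~\ref{t:neg}}
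We first check that $00100$ is tight and that $O_\sigma$ is countable.
The hole of $\sigma$ is $(\overline{001}, \overline{100})$.
For $\bc \in \sigma(\Omega)$, the words $0100\bc$ and $0\bc$ start with $01$ or $000$, and $\bc \le \overline{100}$ gives $00\bc \le \overline{001}$ and $100\bc \ge \overline{100}$.
This is tightness.
The words of $O_\sigma$ avoid~$11$, and $001\bc \in O_\sigma$ forces $\overline{001} \le \bc \le \overline{001}$.
So $O_\sigma$ is countable.

For $\bs \in 0\,\Omega$ and $\bt \in 1\,\Omega$, let $\Omega^{(\bs,\bt)}$ be the set of words with no tail in $(\bs,\bt)$.
Let $\psi$ be $\sigma$ or~$\psi_\bw$.
The tails of $\psi(\bc)$ are images of tails of~$\bc$, or lie outside the hole of~$\psi$, by tightness.
As $\psi$ is increasing, we get
\begin{equation} \label{e:tight}
\psi\big(\Omega^{(\bs,\bt)}\big) \subseteq \Omega^{(\psi(\bs),\psi(\bt))}.
\end{equation}
For the same reason, $\psi$ preserves property~(\ref{i:1}) of a pair.
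Here we use that $\psi$ preserves the parity of lengths, that $\overline{01} < \ba$ and $\bb < \overline{10}$ by~(\ref{i:1}), and that no tail of a word of $\psi(\Omega)$ equals $\overline{01}$ or~$\overline{10}$.

Let $\Psi := \sigma^n \psi_\bw \sigma^j$ and $\ell := |\Psi(0)|$.
The pair $(0\overline{01}; 1\overline{10})$ satisfies~(\ref{i:1}), and its subshift is~$\Omega$.
Hence its image under $\Psi$ satisfies~(\ref{i:1}), and $\Psi(\Omega) \subseteq X$ by~\eqref{e:tight}.
Therefore $g(X) \ge \Lambda$, where $\Lambda > 1$ solves $\Lambda^{-\ell} + \Lambda^{-1} = 1$, and (\ref{i:2}) holds.
Clearly, $\Psi$ is proper.
If $\Psi\phi$ is proper, then $\phi(\Omega)$ contains a nonempty open subset of~$\Omega$, by Lemma~\ref{l:hull}.
Considering the uniform Bernoulli measure, we get $2^{-|\phi(0)|} + 2^{-|\phi(1)|} \ge 1$, so $\phi = \id$.
Thus $\Psi$ is final.

Let $\gamma := g(X_\Psi)$.
If $\gamma < \Lambda$, then the pair is admissible by Lemma~\ref{l:final}.
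If the pair is admissible, then $\gamma < g(X) \le \Lambda$ by Lemma~\ref{l:final} and~\eqref{e:len}.
So admissibility is equivalent to
\begin{equation} \label{e:crit}
\ell \log\gamma < -\log(1 - 1/\gamma).
\end{equation}

It remains to estimate~$\gamma$.
By~\eqref{e:tight}, we have $\sigma^n(O_\bw) \subseteq X_{\sigma^n\psi_\bw} \subseteq X_\Psi$.
By Lemma~\ref{l:thin} and the countability of~$O_\sigma$, all but countably many words of $X_\Psi$ have a tail in $\sigma^n(O_\bw)$.
By~\eqref{e:count}, $\gamma$ is the growth rate of the number of prefixes of $\sigma^n(O_\bw)$.
Let $m := |\sigma^n(0)| = (4^{n+1}-1)/3$.
As the words of $O_\bw$ avoid~$11$, the $N_k$ prefixes defining $\theta := \theta(\bw)$ have images of lengths between $km$ and $k(m+1)$.
None of these images is a prefix of another.
Hence
\[
\theta^{1/(m+1)} \le \gamma \le \theta^{1/m}.
\]
The word $\psi_\bw\sigma^j(0)$ contains $|\bw|_0\, 4^j$ zeros and at most $|\bw|\, 4^j$ ones.
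Therefore
\[
\ell \log\gamma = \eta\, \kappa\, 4^j \log 4 \quad \text{with} \quad \frac{m}{m+1} \le \eta \le 1 + \frac{|\bw|}{m},
\]
while $-\log(1-1/\gamma) = n \log 4 + O(1)$.
Since $1/\eta = 1 + O(4^{-n})$, the inequality \eqref{e:crit} reads $\kappa\, 4^j < n + O(1)$, with a constant depending only on~$\bw$. \qed

\section{Piecewise monotone maps} \label{sec:earlier}

A piecewise monotone map with positive entropy is semiconjugate to a map with constant slope, and conjugate to it if it is transitive; see Parry~\cite{P}, Milnor and Thurston~\cite{MT}, and Alsed\`a and Misiurewicz~\cite{AM}.
Preston~\cite{Pr} weakened transitivity to essential transitivity for continuous maps.
These conditions are sufficient but not necessary, as Example~\ref{ex:side} shows.
For Markov maps, Theorem~\ref{t:main} corresponds to the classical criterion for a reducible nonnegative matrix to have a positive eigenvector \cite[Chapter~XIII]{Ga}.
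The recursion in Lemma~\ref{l:full} is a counting form of the Lasota--Yorke inequality~\cite{LY}, and Lemma~\ref{l:hull} extends an inclusion in the proof of \cite[Lemma~8]{BSV}.

For $\beta x + \alpha \bmod 1$ with $\beta > 1$, Faller and Pfister~\cite{FP} solved the inverse problem by an algorithm that computes the parameters from the words.
Steiner~\cite{St} characterized the expansions of the endpoint for the negative $\beta$-transformations of Ito and Sadahiro.
These are special cases of the problem treated in Corollary~\ref{c:mod}.

For $d = 1$, property~(\ref{i:1}) characterizes the kneading invariants of topologically expansive Lorenz maps.
This is due to Hubbard and Sparrow~\cite{HS} for increasing maps, and to Ding, Steiner and Sun~\cite{DSS} for decreasing maps.
In the increasing case, conjugacy to a map with constant slope was studied through renormalization in \cite{Gl,CD,DS}, and Case~1 of Lemma~\ref{l:elem} is a form of the theorem of Cui and Ding~\cite{CD}.
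We do not know of an earlier counterpart with decreasing branches.

Theorem~\ref{t:one} retains the condition $g(X) > 1$.
The boundary of positive entropy has its own description by substitutions; see \cite{KSZ} for the lexicographic order, and Glendinning~\cite{Gl2} and the references in~\cite{DSS} for maps with decreasing branches.

\end{document}
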